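\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newtheorem{observation}{Observation}

\begin{document}

\title{Enumeration and Maximum Number of\\ Minimal Dominating Sets:\\
An Upper Bound of $1.69^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\pagestyle{plain}
\maketitle

\begin{abstract}
How many minimal dominating sets a graph on $n$ vertices can have is a basic
open question in the area of exact enumeration algorithms. For general graphs,
the best known upper bound has been $1.7159^n$ since the work of Fomin,
Grandoni, Pyatkin and Stepanov in 2008. We show that every graph has at most
$1.69^n$ minimal dominating sets, and that they can be listed in time
$O(1.69^n)$ and polynomial space. More generally, a hypergraph with $n$
vertices and $m$ edges has at most $1.485^n\cdot 1.138^m$ minimal transversals.
As consequences, we obtain a faster algorithm for {\sc Upper Domination}, and
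the bound $1.69^n$ for minimal total dominating sets and for minimal dominating
sets of directed graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Moon and Moser~\cite{MoonM65} determined the largest possible number of maximal
independent sets of an $n$-vertex graph, which is essentially $3^{n/3}$. Every
maximal independent set is a minimal dominating set, but the corresponding
question for this larger family has turned out to be much harder. Fomin,
Grandoni, Pyatkin and Stepanov gave the first bound of the form $c^n$ with
$c<2$, namely $1.7697^n$~\cite{FGPS05}. They lowered it to $1.7159^n$
in~\cite{FGPS08}, and used it to compute the domatic number. The best known
lower bound is $15^{n/6}\approx 1.5704^n$. Later work has given better, and
sometimes tight, bounds for many graph classes~\cite{CHHK13,CLL15}. For trees,
Rote~\cite{Rote19} found the exact growth constant $95^{1/13}$. Related objects
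have been studied as well, such as minimal connected dominating
sets~\cite{AFGLM22} and minimal transversals of hypergraphs of bounded
rank~\cite{CCGK15}. For general graphs, however, the bound $1.7159^n$ has to our
knowledge not been improved.

In this paper we improve it. We give an algorithm that lists the minimal
dominating sets of an arbitrary graph in time $O(1.69^n)$, and we show that
there are at most $1.69^n$ of them. Both statements follow from the upper bound
$1.485^n\cdot1.138^m$ on the number of minimal transversals of a hypergraph with
$n$ vertices and $m$ edges. We do not determine the true maximum, and a gap to
the lower bound remains. We also point out that there are hypergraphs with $m=n$
and more than $1.6096^n$ minimal transversals, so an argument that uses only the
numbers of vertices and edges of the hypergraph cannot close this gap from
above. Our algorithm finds a largest minimal dominating set within the same
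time. The best running time we know of for this problem, {\sc Upper Domination},
was $O^*(1.7159^n)$~\cite{Bazgan15}.

Our approach resembles the way in which Golovach, Heggernes and
Kratsch~\cite{GHK16} bound the number of minimal connected vertex covers. They
branch by selecting or discarding vertices. When this is no longer profitable,
they use the reason for which a vertex can belong to a minimal solution to
restrict the remaining choices. Depending on the instance, their analysis counts
either all extensions of a partial solution or only those that minimality
allows. We make such a choice locally, at a single selected vertex. A vertex of
a minimal transversal has a private edge. After selecting it, we either continue
as usual, or we guess this edge and discard all its other vertices. Guessing
pays off when the edges at the vertex are large. When they are small, the branch
that discards the vertex makes good progress instead. The main part of the proof
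shows that one of the two effects is always strong enough.

The reduction to hypergraphs, there phrased in terms of set covers, and the use
of weights that depend on degrees and edge sizes are due to Fomin et
al.~\cite{FGPS08}. Our rules for nested edges, edges of size one and vertices of
degree one are standard. Guessing private edges is also a known way to decide
whether a set extends to a minimal transversal~\cite{BGH98}. What we add is the
use of this guess as an optional part of the main branching rule, together with
its analysis.

\section{Preliminaries}
\label{sec:defs}

All graphs are finite and simple. The closed neighborhood of a vertex $v$ of a
graph $G$ is denoted by $N_G[v]$. A set $D\subseteq V(G)$ is \emph{dominating}
if it intersects $N_G[v]$ for every $v\in V(G)$. A \emph{hypergraph} $H$
consists of a finite set $V(H)$ of vertices and a finite family $E(H)$ of
subsets of $V(H)$, called \emph{edges}. We allow empty and repeated edges, and
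repeated edges are counted with multiplicity. The \emph{degree} $\deg(v)$ of a
vertex is the number of edges containing it. A \emph{transversal} is a set of
vertices that intersects every edge. A dominating set or a transversal is
\emph{minimal} if none of its proper subsets has the same property. An edge $e$
is a \emph{private edge} of $v$ with respect to a set $T$ if $e\cap T=\{v\}$.
A transversal is minimal exactly when each of its vertices has a private edge.
The $O^*$-notation hides factors polynomial in the size of the input.

The minimal dominating sets of $G$ are the minimal transversals of the
hypergraph on $V(G)$ with the $n$ edges $N_G[v]$, $v\in V(G)$. In the octahedron
$K_{2,2,2}$, the minimal dominating sets are the $15$ pairs of vertices, and
disjoint copies of this graph give the lower bound $15^{n/6}$. Arbitrary
hypergraphs with as many edges as vertices can do better.

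\begin{proposition}\label{prop:lower}
For every $n$ divisible by $7$, there is a hypergraph with $n$ vertices, $n$
edges and $28^{n/7}>1.6096^n$ minimal transversals.
\end{proposition}

\begin{proof}
Take the seven points of the Fano plane as vertices, and the complements of its
seven lines as edges. A set is a transversal if and only if it is not contained
in a line. Any two points lie on a line, so the minimal transversals are the
$\binom{7}{3}-7=28$ non-collinear triples. Now take $n/7$ disjoint copies.\qed
\end{proof}

A \emph{branch} of $H$ is a pair $(X,Y)$ of disjoint vertex sets with
$X\cup Y\neq\emptyset$. It \emph{selects} the vertices of $X$ and
\emph{discards} those of $Y$. An edge is \emph{hit} if it intersects $X$. The
hypergraph $H(X,Y)$ has the vertex set $V(H)\setminus(X\cup Y)$, and it has an
edge $e\setminus Y$ for every edge $e$ of $H$ that is not hit. A set $T$
\emph{agrees} with $(X,Y)$ if $X\subseteq T$ and $Y\cap T=\emptyset$. A family
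of branches is \emph{complete} if every minimal transversal of $H$ agrees with
at least one of its members.

\begin{observation}\label{obs:branch}
If a minimal transversal $T$ of $H$ agrees with $(X,Y)$, then $T\setminus X$ is
a minimal transversal of $H(X,Y)$.
\end{observation}

\begin{proof}
If an edge $e$ is not hit, then $T\setminus X$ intersects $e\setminus Y$. If $e$
is a private edge of $u\in T\setminus X$, then $e$ is not hit, and
$e\setminus Y$ is a private edge of $u$ in $H(X,Y)$.\qed
\end{proof}

We analyze our algorithm by Measure and Conquer (see~\cite{FominK10}), written
in multiplicative form. We fix the weights
$$\begin{array}{l}
a_0=1,\quad a_1=1.415,\quad a_2=1.446,\quad a_3=1.477,\quad
a_k=1.485\ \text{ for }k\geq4,\\[2pt]
b_0=b_1=b_2=1,\quad b_3=1.086,\quad b_4=1.126,\quad
b_s=1.138\ \text{ for }s\geq5,
\end{array}$$
and define the \emph{measure} of $H$ as
$$\mu(H)=\prod_{v\in V(H)}a_{\deg(v)}\cdot\prod_{e\in E(H)}b_{|e|}.$$
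Both sequences are non-decreasing. Hence $\mu(H)\geq1$, and deleting an edge
does not increase the measure. The ratios $a_{k-1}/a_k$ are non-decreasing too.
For $k=1,2,3,4$ they are $0.70671\ldots$, $0.97856\ldots$, $0.97901\ldots$,
$0.99461\ldots$, and for $k\geq5$ they equal $1$. We write
$\rho_s=b_{s-1}/b_s$, so that
$$\rho_3=0.92081\ldots,\quad \rho_4=0.96447\ldots,\quad
\rho_5=0.98945\ldots,\quad \rho_s=1\ \text{ for }s\geq6.$$

The \emph{cost} of a branch is $c(X,Y)=\mu(H(X,Y))/\mu(H)$, and the cost of a
family of branches is the sum of the costs of its members. The next observation
is immediate from the definitions. All our cost estimates are based on it.

\begin{observation}\label{obs:cost}
The cost $c(X,Y)$ is the product of the following factors:
\begin{itemize}
\item[i)] $1/a_{\deg(u)}$ for every $u\in X\cup Y$,
\item[ii)] $a_{\deg(u)-k}/a_{\deg(u)}$ for every other vertex $u$, where $k$ is
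the number of hit edges containing $u$,
\item[iii)] $1/b_{|e|}$ for every hit edge $e$,
\item[iv)] $b_{|e\setminus Y|}/b_{|e|}$ for every other edge $e$.
\end{itemize}
Every factor is at most $1$, so omitting factors gives an upper bound on
$c(X,Y)$.
\end{observation}

As in~\cite{GHK16}, a direct induction gives a bound on the size of the search
tree without hidden polynomial factors.

\begin{lemma}\label{lem:leaves}
Consider a terminating recursive algorithm on hypergraphs. Suppose that whenever
a call on $H$ makes recursive calls on $H_1,\ldots,H_t$, we have
$\mu(H_1)+\ldots+\mu(H_t)\leq\mu(H)$. Then the search tree of a call on $H$ has
at most $\mu(H)$ leaves.
\end{lemma}

\begin{proof}
If there are no recursive calls, there is one leaf and $1\leq\mu(H)$. Otherwise,
by induction on the height of the tree, the number of leaves is at most
$\mu(H_1)+\ldots+\mu(H_t)\leq\mu(H)$.\qed
\end{proof}

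\section{General graphs and hypergraphs}
\label{sec:general}

In this section we prove the main bound. We call a hypergraph \emph{reduced} if
it has at least one edge, every edge has at least two vertices, no edge is
contained in or equal to another edge, and no vertex has degree $1$. We need one
lemma for reduced hypergraphs of maximum degree at least $3$, and one for those
of maximum degree $2$. The first contains the new branching rule.

\begin{lemma}\label{lem:main}
Let $H$ be a reduced hypergraph of maximum degree $d\geq3$. Let $v$ be a vertex
of degree $d$, let $e_1,\ldots,e_d$ be the edges containing $v$, and let $U$ be
the set of vertices $u$ such that $\{u,v\}$ is an edge. Then the families
\begin{align*}
\mathcal{A}&=\big\{(U,\{v\}),\ (\{v\},\emptyset)\big\},\\
\mathcal{B}&=\big\{(U,\{v\}),\ (\{v\},e_1\setminus\{v\}),\ \ldots,\
(\{v\},e_d\setminus\{v\})\big\}
\end{align*}
are complete, and at least one of them has cost at most $1$.
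\end{lemma}

\begin{proof}
Let $T$ be a minimal transversal. If $v\notin T$, then $U\subseteq T$. If
$v\in T$, then some $e_i$ is a private edge of $v$, and $T$ agrees with both
$(\{v\},\emptyset)$ and $(\{v\},e_i\setminus\{v\})$. Thus both families are
complete.

To estimate their costs, we put
$$s_i=|e_i|,\qquad g=\frac{a_{d-1}}{a_d},\qquad q_s=\frac{g^{s-1}}{b_s},\qquad
Q=\prod_{i=1}^d q_{s_i}.$$
Let $N=(e_1\cup\ldots\cup e_d)\setminus\{v\}$. For $u\in N$, let $k(u)\geq1$ be
the number of edges $e_i$ that contain $u$, and let $r(u)=\deg(u)-k(u)$. Then
$\sum_{u\in N}k(u)=\sum_{i=1}^d(s_i-1)$, and by Observation~\ref{obs:cost},
\begin{equation}\label{eq:select}
c(\{v\},\emptyset)=\frac1{a_d}\prod_{i=1}^d\frac1{b_{s_i}}
\prod_{u\in N}\frac{a_{r(u)}}{a_{r(u)+k(u)}}\leq\frac{Q}{a_d}.
\end{equation}
The inequality holds because $\deg(u)\leq d$ and $a_{j-1}/a_j\leq g$ for all
$j\leq d$. We distinguish two cases.

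\medskip\noindent
{\bf Case 1.} $U\neq\emptyset$. Exactly $|U|$ of the edges $e_i$ have size $2$,
and the vertices of $U$ have degree at least $2$. Hence the cost of
$\mathcal{A}$ is at most $(a_2^{-|U|}+Q)/a_d$. If $|U|=1$, then
$a_2^{-1}<0.692$, and we have $Q\leq g^5b_3^{-2}<0.763$ for $d=3$ and
$Q\leq b_3^{-3}<0.781$ for $d\geq4$. If $|U|\geq2$, then $a_2^{-|U|}<0.479$, and
we have $Q\leq g^3<0.939$ for $d=3$ and $Q\leq1$ for $d\geq4$. In all four
situations $a_2^{-|U|}+Q\leq a_d$.

\medskip\noindent
{\bf Case 2.} $U=\emptyset$, that is, $s_i\geq3$ for every $i$. The branch
common to the two families has cost
\begin{equation}\label{eq:discard}
c(\emptyset,\{v\})=\frac1{a_d}\prod_{i=1}^d\rho_{s_i}.
\end{equation}
Passing from $(\{v\},\emptyset)$ to $(\{v\},e_i\setminus\{v\})$ divides the
factor of each $u\in e_i\setminus\{v\}$ by $a_{r(u)}$, and it increases no other
factor. Therefore the branches of $\mathcal{B}$ that select $v$ have total cost
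at most $c(\{v\},\emptyset)\cdot W$, where
$$W=\sum_{i=1}^d\ \prod_{u\in e_i\setminus\{v\}}\frac1{a_{r(u)}}.$$
For every $\theta\in[0,1]$ we have $\min\{1,W\}\leq W^\theta$. So the cheaper of
the two families has cost at most
\begin{equation}\label{eq:cheaper}
c(\emptyset,\{v\})+c(\{v\},\emptyset)\cdot W^\theta.
\end{equation}

We next remove the dependence on the degrees of the vertices of $N$. A small
value of $r(u)$ makes $W$ larger, but it also makes $c(\{v\},\emptyset)$
smaller. We show that the second effect wins when $\theta\leq0.3$. Let $x=a_1$
if $d=3$, and $x=a_{d-1}$ if $d\geq4$. We claim that
\begin{equation}\label{eq:nbr}
\frac{a_r}{a_{r+1}}\cdot\max\Big\{1,\frac{x}{a_r}\Big\}^{0.3}\leq g
\qquad\text{for }0\leq r\leq d-1.
\end{equation}
For $r=d-1$ this is an equality. If $d=3$, then $g>0.979$, and for $r=0,1$ the
left-hand side is less than $0.79$ and $0.9786$, respectively. If $d\geq4$, then
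$g>0.9946$ and $x\leq1.485$, and for $r=0,1,2$ the left-hand side is less than
$0.80$, $0.9929$ and $0.9869$, respectively. If $d\geq5$, then $g=1$, and the
left-hand side is less than $0.9963$ for $r=3$ and equal to $1$ for $r\geq4$.
This proves~(\ref{eq:nbr}).

Fix $\theta\in[0,0.3]$. Since $a_{r(u)+1}/a_{r(u)+k(u)}\leq g^{k(u)-1}$,
inequality~(\ref{eq:nbr}) gives
$$\frac{a_{r(u)}}{a_{r(u)+k(u)}}\cdot
\max\Big\{1,\frac{x}{a_{r(u)}}\Big\}^{\theta}\leq g^{k(u)}
\qquad\text{for every }u\in N.$$
Moreover, comparing term by term, we have
$$W\leq W_0\prod_{u\in N}\max\Big\{1,\frac{x}{a_{r(u)}}\Big\},
\qquad\text{where }W_0=\sum_{i=1}^d x^{1-s_i}.$$
Combining these two inequalities with the equality in~(\ref{eq:select}), we
obtain
$$c(\{v\},\emptyset)\cdot W^\theta\leq\frac{Q}{a_d}\cdot W_0^\theta
\leq\frac{Q}{a_d}\cdot\exp\big(\theta(W_0-1)\big).$$
By~(\ref{eq:discard}) and~(\ref{eq:cheaper}), it now suffices to find
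$\theta\in[0,0.3]$ such that
\begin{equation}\label{eq:F}
F_\theta(s_1,\ldots,s_d):=\prod_{i=1}^d\rho_{s_i}
+\exp(-\theta)\prod_{i=1}^d\Big(q_{s_i}\exp\big(\theta x^{1-s_i}\big)\Big)
\leq a_d.
\end{equation}

The function $F_\theta$ is symmetric. Replacing an argument larger than $6$ by
$6$ does not decrease it, so we may assume that $s_i\in\{3,4,5,6\}$ for all $i$.
Each of the two summands of $F_\theta$ is a constant times a product with one
factor per argument. Let $\sigma$ be a fixed, possibly empty, list of arguments.
Applying the inequality of arithmetic and geometric means to each summand, we get
\begin{equation}\label{eq:amgm}
F_\theta(\sigma,t_1,\ldots,t_\ell)\leq
\frac1\ell\sum_{j=1}^\ell F_\theta(\sigma,t_j,\ldots,t_j).
\end{equation}

\begin{table}[t]
\centering
\caption{Values of $F_\theta$, rounded up. In the last row, the value for $d=6$
is shown.}
\label{tab:F}
\setlength{\tabcolsep}{6pt}
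\begin{tabular}{c|l|c|cccc|c}
$d$ & arguments & $\theta$ & $s=3$ & $s=4$ & $s=5$ & $s=6$ & $a_d$\\
\hline
$3$ & $(3,s,s)$     & $0$     & 1.4682 & 1.4695 & 1.4767 & 1.4721 & 1.477\\
    & $(s,s,s)$     & $0$     & --     & 1.4759 & --     & --     & \\
    & $(4,4,s)$     & $0.3$   & --     & --     & 1.4736 & 1.4601 & \\
    & $(4,s,s)$     & $0.3$   & --     & --     & 1.4637 & 1.4410 & \\
    & $(s,s,s)$     & $0.3$   & --     & --     & 1.4565 & 1.4286 & \\
\hline
$4$ & $(3,s,s,s)$   & $0.125$ & 1.4831 & 1.4643 & 1.4778 & 1.4827 & 1.485\\
    & $(s,s,s,s)$   & $0.25$  & --     & 1.4847 & 1.4840 & 1.4806 & \\
\hline
$5$ & $(3,s,s,s,s)$ & $0$     & 1.3240 & 1.3696 & 1.4317 & 1.4699 & 1.485\\
    & $(s,s,s,s,s)$ & $0.3$   & --     & 1.4817 & 1.4768 & 1.4778 & \\
\hline
$\geq6$ & $(s,\ldots,s)$ & $0$ & 1.2192 & 1.2956 & 1.3988 & 1.4605 & 1.485
\end{tabular}
\end{table}

Consider Table~\ref{tab:F}. Every value in it is less than the corresponding
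$a_d$. The last row is valid for all $d\geq6$, because there
$F_0(s,\ldots,s)=\rho_s^d+b_s^{-d}$ is non-increasing in $d$.
By~(\ref{eq:amgm}), each row proves~(\ref{eq:F}) for all lists obtained by
replacing each occurrence of $s$, independently, by a size for which the row has
an entry.

It remains to check that the rows cover all lists, up to the order of the
arguments. For $d\in\{3,4,5\}$, the first row for $d$ covers the lists that
contain a $3$. For $d=3$, the other four rows cover the lists without a $3$ in
which $4$ occurs three times, twice, once and not at all, respectively. For
$d\in\{4,5\}$, the second row covers all lists without a $3$. For $d\geq6$, the
last row covers all lists.\qed
\end{proof}

The second lemma is proved in Section~\ref{sec:two}.

\begin{lemma}\label{lem:two}
Every reduced hypergraph of maximum degree $2$ has a complete family of at most
six branches of total cost at most $1$. Such a family can be found in polynomial
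time.
\end{lemma}

\begin{theorem}\label{thm:hyper}
A hypergraph with $n$ vertices and $m$ edges has at most $1.485^n\cdot1.138^m$
minimal transversals. They can be listed without repetition in time
$O^*(1.485^n\cdot1.138^m)$ and polynomial space.
\end{theorem}

\begin{proof}
Let $H_0$ be the input hypergraph. The recursive algorithm
$\textsc{EnumMT}(H,S)$ receives the current hypergraph $H$ and the set $S$ of
vertices selected so far. The initial call is $\textsc{EnumMT}(H_0,\emptyset)$.
To \emph{branch on} a family means to call $\textsc{EnumMT}(H(X,Y),S\cup X)$ for
each of its members $(X,Y)$. Each call executes only the first step that
applies. Ties are broken, and families are ordered, in a fixed deterministic way.

\medskip
\noindent
$\textsc{EnumMT}(H,S)$
\begin{enumerate}
\item If $H$ has an empty edge, then stop. If $H$ has no edges, then output $S$
provided that it is a minimal transversal of $H_0$, and stop.
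\item If an edge $f$ contains or equals another edge, then delete $f$ and call
the algorithm on the resulting hypergraph and $S$.
\item If $H$ has an edge $\{u\}$, then branch on the single branch
$(\{u\},\emptyset)$.
\item If $H$ has a vertex $v$ of degree $1$, then let $e$ be its edge.
\begin{itemize}
\item If $e=\{u,v\}$, then branch on $(\{u\},\{v\})$ and $(\{v\},\{u\})$.
\item If $|e|\geq3$, then branch on $(\emptyset,\{v\})$ and
$(\{v\},e\setminus\{v\})$.
\end{itemize}
\item If the maximum degree of $H$ is at least $3$, then compute the costs of
the families $\mathcal{A}$ and $\mathcal{B}$ of Lemma~\ref{lem:main}, and branch
on the cheaper one.
\item Otherwise, branch on the family given by Lemma~\ref{lem:two}.
\end{enumerate}

Every recursive call decreases $|V(H)|+|E(H)|$, so the search tree has depth at
most $n+m$. If Steps~1--4 do not apply, then $H$ is reduced, as required in
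Steps~5 and~6.

We first prove correctness. Step~2 does not change the set of transversals. The
family of Step~3 is clearly complete. The families of Step~4 are complete,
because $e$ is the only possible private edge of $v$. Those of Steps~5 and~6 are
complete by Lemmas~\ref{lem:main} and~\ref{lem:two}. Let $T$ be a minimal
transversal of $H_0$. Starting at the root of the search tree, follow at every
branching the first branch with which $T$ agrees. By
Observation~\ref{obs:branch} and completeness, such a branch always exists, and
at every node $(H,S)$ of this path, $S\subseteq T$ and $T\setminus S$ is a
minimal transversal of $H$. In particular, $H$ never has an empty edge. At the
last node $H$ has no edges, so $T=S$, and $T$ is output. We call this node the
\emph{canonical leaf} of $T$.

Now we count the leaves. Steps~2 and~3 make one recursive call and do not
increase the measure. In Step~4, all vertices of $e$ have weight at least $a_1$.
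If $|e|=2$, the total cost is therefore at most $2/a_1^2<1$. If $|e|=s\geq3$, it
is at most
$$\frac1{a_1}\Big(\rho_s+\frac{1}{a_1^{s-1}b_s}\Big).$$
This is less than $0.976$ for $s=3$. For $s\geq4$ it is at most
$(1+a_1^{-3}b_4^{-1})/a_1<0.929$. In Steps~5 and~6 the total cost is at most $1$
by Lemmas~\ref{lem:main} and~\ref{lem:two}. By Lemma~\ref{lem:leaves}, the
search tree has at most $\mu(H_0)\leq1.485^n\cdot1.138^m$ leaves. Distinct
minimal transversals have distinct canonical leaves, so the same bound holds for
their number.

A transversal may be reached at several leaves, since a vertex may have several
private edges. To avoid repetitions, we output $T$ only if the current leaf is
its canonical leaf. This is tested in polynomial time by following the path of
$T$ from the root. The weights are fixed rational numbers, so costs can be
compared exactly in polynomial time. Thus the work at each node is polynomial,
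and a depth-first traversal of the search tree has the stated time and space
bounds.\qed
\end{proof}

\begin{theorem}\label{thm:mds}
Every graph on $n$ vertices has at most $1.69^n$ minimal dominating sets, and
they can be listed in time $O(1.69^n)$ and polynomial space.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:hyper} to the hypergraph of closed neighborhoods, which
has $m=n$ edges. We have $1.485\cdot1.138=1.68993<1.69$, and the strict
inequality absorbs the polynomial factor in the running time.\qed
\end{proof}

Keeping a largest set found during the enumeration gives the following.

\begin{corollary}\label{cor:upper}
{\sc Upper Domination} can be solved in time $O(1.69^n)$ and polynomial space.
\end{corollary}

\section{Hypergraphs of maximum degree 2}
\label{sec:two}

Here we prove Lemma~\ref{lem:two}. Let $H$ be a reduced hypergraph of maximum
degree $2$. Every vertex that lies in an edge lies in exactly two edges.
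Throughout this section we write
$$a=a_2=1.446,\qquad g=\frac{a_1}{a_2}=0.97856\ldots,\qquad
q_s=\frac{g^{s-1}}{b_s}.$$
The sequence $q_s$ is decreasing, with $q_2=g$, $q_3=0.88175\ldots$,
$q_4=0.83219\ldots$ and $q_5=0.80576\ldots$. We apply
Observation~\ref{obs:cost} as follows. A selected or discarded vertex
contributes the factor $1/a$, and any other vertex of a hit edge contributes at
most $g$. A hit edge $e$ contributes $1/b_{|e|}$, and an edge $e$ that is not
hit but contains a discarded vertex contributes at most $\rho_{|e|}$.

\begin{proof}[of Lemma~\ref{lem:two}]
We use the first of the following four cases that applies. Each of them can be
recognized in polynomial time.

\medskip\noindent
{\bf Case 1.} There is an edge $e=\{u,v\}$. Let $f$ and $h$ be the other edges
containing $u$ and $v$, respectively, where the names are chosen so that
$|f|\leq|h|$. Since no edge contains $e$, we have $v\notin f$ and $u\notin h$.
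The first branch is $(\{u\},\emptyset)$, of cost at most $g\,q_{|f|}/a$. A
transversal that avoids $u$ contains $v$.

If $f=\{u,w\}$, such a transversal also contains $w$, and the second branch is
$(\{v,w\},\{u\})$. The total cost is at most $g^2/a+a^{-3}<0.993$.

If $|f|\geq3$, the second branch is $(\{v\},\{u\})$. Its cost is at most
$a^{-2}\rho_{|f|}\,q_{|h|}$, and $q_{|h|}\leq q_{|f|}$. The total cost is at most
$$q_3\Big(\frac ga+\frac{\rho_3}{a^2}\Big)<0.986\ \text{ if }|f|=3,\qquad
q_4\Big(\frac ga+\frac1{a^2}\Big)<0.962\ \text{ if }|f|\geq4.$$

From now on, all edges have size at least $3$.

\medskip\noindent
{\bf Case 2.} There are an edge $e=\{u,u',w\}$ and another edge $f$ with
$u,u'\in f$. Let $s=|f|$. Since $f$ does not contain $e$, we have $w\notin f$.
The other edge $h$ containing $w$ is thus different from $f$, and it contains
neither $u$ nor $u'$. The vertices $u$ and $u'$ lie in the same edges, so a
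minimal transversal contains at most one of them. The first two branches are
$(\{u\},\{u'\})$ and $(\{u'\},\{u\})$. Each hits $e$ and $f$, which together
have $s-1$ vertices other than $u$ and $u'$. Hence each costs at most
$q_s/(a^2b_3)$. A transversal that avoids both $u$ and $u'$ contains $w$.

If $f=\{u,u',w'\}$, such a transversal also contains $w'$, and the third branch
is $(\{w,w'\},\{u,u'\})$. The total cost is at most
$$\frac{2q_3}{a^2b_3}+\frac1{a^4b_3^2}<0.971.$$

If $s\geq4$, the third branch is $(\{w\},\{u,u'\})$. It hits $e$ and $h$, and it
removes two vertices from $f$, so its cost is at most
$a^{-3}b_3^{-1}q_3\cdot b_{s-2}/b_s$. The total cost is at most
$$\frac{2q_4}{a^2b_3}+\frac{q_3}{a^3b_3b_4}<0.972\ \text{ if }s=4,\qquad
\frac{2q_5}{a^2b_3}+\frac{q_3}{a^3b_3}<0.979\ \text{ if }s\geq5.$$

From now on, an edge of size $3$ shares at most one vertex with any other edge.

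\medskip\noindent
{\bf Case 3.} There is a vertex $v$ whose two edges $e$ and $f$ have sizes
$s\leq t$ with $(s,t)\notin\{(3,3),(3,4)\}$. We discard $v$, or we select it and
guess a private edge. That is, we use the complete family
$$(\emptyset,\{v\}),\qquad(\{v\},e\setminus\{v\}),\qquad
(\{v\},f\setminus\{v\}).$$
Its cost is at most $R/a$, where
$$R=\rho_s\rho_t+
\frac{a^{1-s}g^{|f\setminus e|}+a^{1-t}g^{|e\setminus f|}}{b_sb_t}.$$
The sets $f\setminus e$ and $e\setminus f$ are non-empty, and if $s=3$, then
$e\cap f=\{v\}$. This gives
$$\begin{array}{ll}
R\leq\rho_3\rho_5+(a^{-2}g^4+a^{-4}g^2)/(b_3b_5)<1.4432
&\quad\text{if }s=3,\ t=5,\\[2pt]
R\leq\rho_3+(a^{-2}g^5+a^{-5}g^2)/(b_3b_5)<1.3907
&\quad\text{if }s=3,\ t\geq6,\\[2pt]
R\leq\rho_4^2+2a^{-3}g/b_4^2<1.4408
&\quad\text{if }s=t=4,\\[2pt]
R\leq1+(a^{-3}+a^{-4})/(b_4b_5)<1.4367
&\quad\text{if }s\geq4,\ t\geq5.
\end{array}$$
Hence $R<a$, as needed.

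\medskip\noindent
{\bf Case 4.} None of the above holds. Then every edge has size $3$ or $4$, and
two edges of size $4$ are disjoint. In particular, there is an edge
$e=\{v_1,v_2,v_3\}$. Let $f_i$ be the other edge containing $v_i$. Since Case~2
does not apply, $f_i\cap e=\{v_i\}$, and the edges $f_1,f_2,f_3$ are distinct.
Any two of them share at most one vertex, so $|f_i\cup f_j|\geq5$ for $i\neq j$.

The minimal transversals that contain exactly one vertex of $e$ are covered by
the three branches $(\{v_i\},e\setminus\{v_i\})$. Their total cost is at most
$$\frac1{a^3b_3}\sum_{i=1}^3 q_{|f_i|}\prod_{j\neq i}\rho_{|f_j|}.$$
If none, one, two or three of the edges $f_i$ have size $4$, then the sum is
less than $2.243$, $2.272$, $2.299$ or $2.323$, respectively. So these three
branches together cost less than $0.708$.

Suppose that a minimal transversal $T$ contains at least two vertices of $e$.
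Then $e$ is not a private edge, and therefore $f_i$ is the private edge of $v_i$
for each $v_i\in T$. Let $Y_{ij}=(f_i\cup f_j)\setminus\{v_i,v_j\}$. Then $T$
agrees with one of the branches
$$(\{v_1,v_2\},Y_{12}),\qquad(\{v_1,v_3\},Y_{13}\cup\{v_2\}),\qquad
(\{v_2,v_3\},Y_{23}\cup\{v_1\}).$$
Each of them hits three edges. The first selects or discards at least five
vertices, and it leaves the vertex $v_3$ of the hit edge $e$ undecided. Each of
the other two selects or discards at least six vertices, and it removes a vertex
from the edge among $f_1,f_2,f_3$ that is not hit. Since $\rho_3<\rho_4$, their
total cost is at most
$$\frac1{a^5b_3^3}\Big(g+\frac{2\rho_4}{a}\Big)<0.286.$$
The six branches form a complete family of cost less than $0.994$.\qed
\end{proof}

\section{Conclusions}

We have lowered the upper bound on the number of minimal dominating sets of a
graph from $1.7159^n$ to $1.69^n$. The proof uses nothing about closed
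neighborhoods except that there are $n$ of them, so it applies to other forms of
domination as well. A set of vertices of a graph is \emph{total dominating} if
it contains a neighbor of every vertex. A set of vertices of a directed graph is
\emph{dominating} if every vertex belongs to it or has an in-neighbor in it. For
these two notions the remaining gap is smaller.

\begin{proposition}\label{prop:variants}
A graph on $n$ vertices has at most $1.69^n$ minimal total dominating sets, and
a directed graph on $n$ vertices has at most $1.69^n$ minimal dominating sets.
In both cases they can be listed in time $O(1.69^n)$, and for infinitely many
$n$ there are examples with $28^{n/7}>1.6096^n$ such sets.
\end{proposition}

\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:hyper} to the hypergraphs of open
neighborhoods and of closed in-neighborhoods, respectively.

For the first lower bound, consider the bipartite graph on the points and lines
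of the Fano plane in which a point is adjacent to the lines that do not contain
it. As the plane is self-dual, the open neighborhoods form two disjoint copies
of the seven-vertex hypergraph in Proposition~\ref{prop:lower}. For the second,
consider the directed graph on $\mathbb{Z}_7$ in which the in-neighbors of $i$
are $i+3$, $i+5$ and $i+6$. Its closed in-neighborhoods are the complements of
the sets $\{i+1,i+2,i+4\}$, which are the lines of a Fano plane. In both cases,
take disjoint copies.\qed
\end{proof}

We have no reason to believe that $1.69$ is the right constant for any of these
problems. By Proposition~\ref{prop:lower}, a proof that $15^{n/6}$ is the true
maximum for undirected graphs would have to use more about closed neighborhoods
than their number, for example that $u\in N_G[v]$ if and only if $v\in N_G[u]$.
Whether $15^{n/6}$ is the true maximum remains open. We also ask whether a
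hypergraph with $n$ vertices and $n$ edges can have more than $28^{n/7}$ minimal
transversals.

\end{document}
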